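\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\tbfH}{\tilde{\mathbf{H}}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\TV}{\mathrm{TV}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{A short proof of the law of large numbers for\\ MCMC estimates of spectra of integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adamczak and Bednorz showed that the spectrum of a kernel matrix sampled along a Harris ergodic Markov chain converges almost surely to that of the corresponding integral operator. We derive their theorem, under its original assumptions, from Birkhoff's ergodic theorem and the Hoffman--Wielandt inequality. Neither regeneration nor any limit theorem for $U$-statistics is needed. We also include a martingale proof of their exponential inequality for Mercer kernels.
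\end{abstract}

\section{Introduction}

Let $\pi$ be a probability measure on a measurable space $(\calX,\calF)$ and let $h\colon\calX\times\calX\to\R$ be symmetric, measurable and square integrable with respect to $\pi^{\otimes2}$. The formula
\[
\bfH f(x)=\int_\calX h(x,y)f(y)\,\pi(dy)
\]
defines a self-adjoint Hilbert--Schmidt operator on $L_2(\pi)$. Given a sample $X_0,X_1,\ldots$, one may estimate its eigenvalues by those of the matrices
\[
\tbfH_n=\frac1n\bigl(h(X_i,X_j)\bigr)_{0\le i,j<n},\qquad
\bfH_n=\frac1n\bigl(\mathbf 1_{\{i\ne j\}}h(X_i,X_j)\bigr)_{0\le i,j<n}.
\]

For i.i.d.\ samples, Koltchinskii and Gin\'e \cite{KG} proved that the spectrum of $\bfH_n$ is a strongly consistent estimator. Adamczak and Bednorz \cite{AB} obtained consistency for both matrices when the sample is a Harris ergodic Markov chain with an arbitrary initial law and $h$ has a majorant of product form. Their result was later applied to the spectra of data augmentation algorithms \cite{CK}. Non-asymptotic bounds under stronger assumptions are given in \cite{DDL}.

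The proof in \cite{AB}, which is the only one we know at this level of generality, rests on a strong law for $U$-statistics of the chain. To get it, the authors split the trajectory into one-dependent blocks, apply the strong law of Aaronson, Burton, Dehling, Gilat, Hill and Weiss \cite[Theorem 5.2]{ABDGHW} to the blocks, and estimate three remainders. A Marcinkiewicz--Zygmund law, again proved by regeneration, takes care of the diagonal. Other strong laws for dependent $U$-statistics do not give a shortcut. The one in \cite{FMPV} requires a rate of mixing, and the short proof in \cite{DGV} is for bounded, almost everywhere continuous kernels.

The purpose of this note is to replace all of this by one observation. If the chain starts from $x$, then the first row $g(X_0,X_j)$, $j\ge0$, of a kernel matrix consists of values of the \emph{fixed} function $g(x,\cdot)$. Since the ergodic theorem for a Harris chain holds from \emph{every} starting point, the averages of this row converge. The other rows, read from the diagonal onwards, are shifts of the first one, so they can be averaged by a second use of the ergodic theorem. This gives an upper bound for double averages of non-negative kernels, and an upper bound is all that is needed.

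Two devices in the proof are borrowed. Bounding a convergent sequence by the supremum of its tail before applying Birkhoff's theorem goes back to Maker \cite{Maker} and Breiman \cite{Breiman}. Approximating the kernel by one of finite rank and applying the Hoffman--Wielandt inequality is the scheme of \cite{KG,AB}. We carry it out with step kernels instead of eigenfunction expansions, as is customary for graphons (see \cite[Section 6]{BCCZ}). All matrices then stay symmetric, and the diagonal needs no separate limit theorem.

Section~\ref{sec:main} states the results and Section~\ref{sec:prelim} recalls the two classical tools. Sections~\ref{sec:double} and~\ref{sec:LLN} contain the proof of the law of large numbers. Section~\ref{sec:exp}, which is independent of them, treats the exponential inequality. The last section comments on the assumptions.

\section{Main results}\label{sec:main}

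As in \cite{AB}, $\calF$ is countably generated and $(X_n)_{n\ge0}$ is a Harris ergodic Markov chain with transition function $P$ and invariant probability measure $\pi$. Thus $\|P^n(x,\cdot)-\pi\|_\TV\to0$ for every $x\in\calX$. We write $\nu f=\int f\,d\nu$ and $\|\nu\|_\TV=\sup_{|f|\le1}|\nu f|$.

For a self-adjoint Hilbert--Schmidt operator or a symmetric matrix $K$, let $\lambda(K)\in\ell_2$ list the non-zero eigenvalues of $K$, with multiplicities, together with infinitely many zeros. Spectra are compared in the pseudometric
\[
\delta_2(u,v)=\inf_\sigma\Bigl(\sum_{i\ge0}(u_i-v_{\sigma(i)})^2\Bigr)^{1/2},
\]
where $\sigma$ runs over the permutations of $\N$.

The main theorem is the following.

\begin{theorem}[{\cite[Theorem 2.1]{AB}}]\label{thm:LLN}
Let $h$ be symmetric and measurable. Suppose that $|h(x,y)|\le F(x)F(y)$ for all $x,y\in\calX$, where $F\colon\calX\to\R$ satisfies $\pi F^2<\infty$. Then, for every initial distribution of the chain, almost surely
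\[
\delta_2\bigl(\lambda(\tbfH_n),\lambda(\bfH)\bigr)\to0
\qquad\text{and}\qquad
\delta_2\bigl(\lambda(\bfH_n),\lambda(\bfH)\bigr)\to0 .
\]
\end{theorem}

The second result of \cite{AB} concerns geometrically ergodic chains, that is, those for which
\begin{equation}\label{eq:geom}
\|P^n(x,\cdot)-\pi\|_\TV\le M(x)\rho^n\qquad(x\in\calX,\ n\ge0)
\end{equation}
with some $\rho<1$ and $M(x)<\infty$.

\begin{theorem}[{cf.\ \cite[Theorem 2.2]{AB}}]\label{thm:exp}
Let $\calX$ be a metric space with Borel $\sigma$-field $\calF$, and let the chain be geometrically ergodic and started from $z\in\calX$. Suppose that $h(x,y)=\sum_k\lambda_k\phi_k(x)\phi_k(y)$ for all $x,y$, where $\lambda_k\ge0$ and $(\phi_k)$ is a finite or countable orthonormal system in $L_2(\pi)$. If $\kappa=\sup_xh(x,x)\in(0,\infty)$, then for all $n\ge1$ and $t>0$,
\[
\p\bigl(\delta_2(\lambda(\tbfH_n),\lambda(\bfH))\ge t\bigr)\le2\exp\Bigl(-\frac{nt^2}{L\kappa^2}\Bigr),
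\]
where $L$ depends only on $P$ and $z$.
\end{theorem}

This implies the bound in \cite{AB}, which has $\min(t^2/\kappa^2,t/\kappa)$ in place of $t^2/\kappa^2$. We include it so that both results of that paper are covered. Its proof specializes a method of Dedecker and Gou\"ezel \cite{DG}, and we claim no new idea there.

\section{Notation and preliminary facts}\label{sec:prelim}

\subsection{Markov chains}

We realize the chain as the coordinate process on $\calX^\N$, with shift $\theta$. Its law is denoted by $\p_\mu$ when $X_0\sim\mu$, and by $\p_x$ when it starts from $x$. The following form of the ergodic theorem is standard (see \cite[Section 17.1]{MT}). We recall how it follows from Birkhoff's theorem.

\begin{theorem}\label{thm:erg}
Let $Y\colon\calX^\N\to\R$ be measurable with $\E_\pi|Y|<\infty$. Then for every $\mu$,
\[
\frac1n\sum_{i=0}^{n-1}Y\circ\theta^i\to\E_\pi Y\qquad\p_\mu\text{-a.s.}
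\]
\end{theorem}

\begin{proof}
Let $B=\theta^{-1}B$ be an invariant event and put $u(x)=\p_x(B)$. By the Markov property, $u=P^nu\to\pi u$, so $u$ is constant. Hence $\p_\mu(B)$ does not depend on $\mu$. Moreover, $\p_\pi(B\mid X_0,\ldots,X_n)=u(X_n)$ is constant for each $n$, so $B$ is independent of itself and $\p_\pi(B)\in\{0,1\}$. Thus $\theta$ is ergodic under $\p_\pi$, and Birkhoff's theorem gives the claim for $\mu=\pi$. The event on which the averages tend to $\E_\pi Y$ is invariant, so it has probability one for every $\mu$.
\end{proof}

In particular, $n^{-1}\sum_{i<n}f(X_i)\to\pi f$ holds $\p_x$-a.s.\ for every $\pi$-integrable function $f$ and every $x$.

\subsection{Linear algebra}

\begin{theorem}[Hoffman--Wielandt inequality \cite{HW,BE}]\label{thm:HW}
Self-adjoint Hilbert--Schmidt operators $K,K'$ on a common Hilbert space satisfy
\[
\delta_2\bigl(\lambda(K),\lambda(K')\bigr)\le\|K-K'\|_\HS .
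\]
\end{theorem}

The operator version follows from the classical one for symmetric matrices by truncating the spectral expansions of $K$ and $K'$. Recall also that the Hilbert--Schmidt norm of an integral operator on $L_2(\pi)$ is the $L_2(\pi^{\otimes2})$ norm of its kernel.

\section{An upper bound for double averages of Markov chains}\label{sec:double}

\begin{prop}\label{prop:double}
Let $g$ be symmetric and measurable, with $0\le g(x,y)\le G(x)G(y)$ for all $x,y\in\calX$, where $G\colon\calX\to[0,\infty)$ is $\pi$-integrable. Then for every $\mu$,
\[
\limsup_{n\to\infty}\frac1{n^2}\sum_{i,j=0}^{n-1}g(X_i,X_j)\le2\,\pi^{\otimes2}g\qquad\p_\mu\text{-a.s.}
\]
\end{prop}

\begin{proof}
Put $c=\pi G+1$ and, for $m\ge1$,
\[
Y_m=\min\Bigl\{cG(X_0),\ \sup_{k\ge m}\frac1k\sum_{j=0}^{k-1}g(X_0,X_j)\Bigr\}.
\]
Under $\p_x$ the averages in this formula are those of the integrable function $g(x,\cdot)$. By Theorem~\ref{thm:erg} they tend to $\int g(x,y)\,\pi(dy)$, which is at most $cG(x)$. So $Y_m\to\int g(X_0,y)\,\pi(dy)$ holds $\p_x$-a.s.\ for every $x$, and therefore $\p_\pi$-a.s. Since $0\le Y_m\le cG(X_0)$, dominated convergence gives
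\begin{equation}\label{eq:Ym}
\E_\pi Y_m\to\pi^{\otimes2}g\qquad(m\to\infty).
\end{equation}

Now fix $m$. By Theorem~\ref{thm:erg}, $\p_\mu$-a.s.\ all sufficiently large $n\ge m$ satisfy $\sum_{j<n}G(X_j)\le cn$. For such $n$ and every $i<n$,
\[
\frac1n\sum_{j=i}^{n-1}g(X_i,X_j)
\le\min\Bigl\{cG(X_i),\ \frac1n\sum_{j=i}^{i+n-1}g(X_i,X_j)\Bigr\}
\le Y_m\circ\theta^i ,
\]
where we used the majorant for the first entry of the minimum and $g\ge0$ for the second. By the symmetry of $g$ and Theorem~\ref{thm:erg},
\[
\frac1{n^2}\sum_{i,j=0}^{n-1}g(X_i,X_j)\le\frac2n\sum_{i=0}^{n-1}Y_m\circ\theta^i\to2\,\E_\pi Y_m\qquad\p_\mu\text{-a.s.}
\]
Let $m\to\infty$ and use \eqref{eq:Ym}.
\end{proof}

\section{Proof of Theorem \ref{thm:LLN}}\label{sec:LLN}

Fix $\varepsilon>0$. Linear combinations of indicators of measurable rectangles are dense in $L_2(\pi^{\otimes2})$. Symmetrizing such an approximation of $h$, we find a measurable partition $A_1,\ldots,A_r$ of $\calX$ and a symmetric matrix $(a_{kl})$ such that
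\[
s(x,y)=\sum_{k,l=1}^ra_{kl}\mathbf 1_{A_k}(x)\mathbf 1_{A_l}(y)
\qquad\text{satisfies}\qquad \pi^{\otimes2}(h-s)^2\le\varepsilon^2 .
\]
Let $\bfS$ be the integral operator with kernel $s$, let $\bfS_n=n^{-1}(s(X_i,X_j))_{0\le i,j<n}$, and put $a=\max|a_{kl}|$.

We first compare $\tbfH_n$ and $\bfH_n$ with $\bfS_n$. By the Cauchy--Schwarz inequality,
\[
(h-s)^2(x,y)\le\bigl(F(x)F(y)+a\bigr)^2\le\bigl(F(x)^2+a\bigr)\bigl(F(y)^2+a\bigr).
\]
So Proposition~\ref{prop:double} applies to $g=(h-s)^2$ and gives, almost surely,
\begin{equation}\label{eq:close}
\limsup_{n\to\infty}\|\tbfH_n-\bfS_n\|_\HS^2\le2\varepsilon^2 .
\end{equation}
The same bound holds with $\bfH_n$ in place of $\tbfH_n$. Indeed, $\bfH_n-\bfS_n$ agrees with $\tbfH_n-\bfS_n$ off the diagonal, and the squares of its diagonal entries sum to at most $a^2/n$.

Next we compare $\bfS_n$ with $\bfS$. Both have the form $\sum_{k,l}a_{kl}\,v_k\otimes v_l$ with pairwise orthogonal vectors $v_k$. For $\bfS$ take $v_k=\mathbf 1_{A_k}\in L_2(\pi)$, and for $\bfS_n$ take $v_k=n^{-1/2}(\mathbf 1_{A_k}(X_i))_{i<n}\in\R^n$. Normalizing the non-zero $v_k$ shows that such an operator has the same non-zero eigenvalues as the $r\times r$ matrix $(a_{kl}\|v_k\|\|v_l\|)$. Hence $\lambda(\bfS)=\lambda(B)$ and $\lambda(\bfS_n)=\lambda(B_n)$, where
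\[
B=\Bigl(a_{kl}\sqrt{\pi(A_k)\pi(A_l)}\Bigr)_{k,l},\qquad
B_n=\Bigl(a_{kl}\sqrt{\pi_n(A_k)\pi_n(A_l)}\Bigr)_{k,l},\qquad
\pi_n=\frac1n\sum_{i<n}\delta_{X_i}.
\]
By Theorem~\ref{thm:erg}, $B_n\to B$ almost surely.

Let $\mathbf M_n$ stand for either $\tbfH_n$ or $\bfH_n$. The triangle inequality and Theorem~\ref{thm:HW} give
\[
\delta_2\bigl(\lambda(\mathbf M_n),\lambda(\bfH)\bigr)
\le\|\mathbf M_n-\bfS_n\|_\HS+\|B_n-B\|_\HS+\|\bfS-\bfH\|_\HS .
\]
Almost surely, the upper limit of the right-hand side is at most $\sqrt2\,\varepsilon+0+\varepsilon$. Letting $\varepsilon\to0$ along a sequence finishes the proof. \qed

\begin{rem}
The strong law for $U$-statistics in \cite[Proposition 4.1]{AB} was not used, but it follows in the same way. Let $|h(x,y)|\le F(x)F(y)$ with $F\ge0$ and $\pi F<\infty$, and write $U_n(h)$ for the average of $h(X_i,X_j)$ over $0\le i\ne j<n$. Choose a symmetric step kernel $s$ with $\pi^{\otimes2}|h-s|\le\varepsilon$. Then $U_n(s)\to\pi^{\otimes2}s$ by Theorem~\ref{thm:erg}. Proposition~\ref{prop:double}, with $g=|h-s|$ and $G=F+\sqrt{\sup|s|}$, yields $\limsup_n|U_n(h)-\pi^{\otimes2}h|\le3\varepsilon$ almost surely.
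\end{rem}

\section{Proof of Theorem \ref{thm:exp}}\label{sec:exp}

We quote two further results. The first is the drift characterization of geometric ergodicity (\cite[Theorems 14.3.7, 15.0.1 and 15.4.2]{MT}; see also \cite[Theorem 1]{GLR}). There exist a measurable $V\colon\calX\to[1,\infty]$ with $\pi V<\infty$, and constants $\beta,\rho_1\in(0,1)$ and $b,R\in(0,\infty)$, such that for all $x$ and $k$,
\begin{equation}\label{eq:drift}
PV(x)\le\beta V(x)+b,\qquad\|P^k(x,\cdot)-\pi\|_\TV\le RV(x)\rho_1^k .
\end{equation}

The second is due to Pinelis \cite[Theorem 3.1]{Pinelis}. Let $d_1,\ldots,d_n$ be martingale differences in a separable Hilbert space with respect to a filtration $(\mathcal G_k)$, and let $\alpha>0$. If $\E(e^{\alpha\|d_k\|}-1-\alpha\|d_k\|\mid\mathcal G_{k-1})\le w$ for all $k$, with a constant $w$, then for $y\ge0$,
\begin{equation}\label{eq:Pinelis}
\p\bigl(\|d_1+\cdots+d_n\|\ge y\bigr)\le2\exp(-\alpha y+nw).
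\end{equation}

\emph{Reduction to an additive functional.} This step follows \cite{AB}. Put $f(x)=\sum_k\sqrt{\lambda_k}\,\phi_k(x)\phi_k\in L_2(\pi)$, so that $\langle f(x),f(y)\rangle=h(x,y)$. The partial sums of the series for $h$ are bounded by $\kappa$, so the series also converges in $L_2(\pi^{\otimes2})$. Hence $\bfH=\sum_k\lambda_k\phi_k\otimes\phi_k=\pi(f\otimes f)$. The operator $n^{-1}\sum_{i<n}f(X_i)\otimes f(X_i)$ has the same non-zero eigenvalues as the Gram matrix $\tbfH_n$. By Theorem~\ref{thm:HW},
\[
\delta_2\bigl(\lambda(\tbfH_n),\lambda(\bfH)\bigr)\le\frac{2\kappa}n\|Z\|,
\qquad Z=\sum_{i<n}\xi(X_i),\qquad\xi=\frac{f\otimes f-\bfH}{2\kappa},
\]
where from now on $\|\cdot\|=\|\cdot\|_\HS$. We have $\|\xi\|\le1$ and $\pi\xi=0$. It is therefore enough to find $L_0$, depending only on $P$ and $z$, such that
\begin{equation}\label{eq:goal}
\p_z(\|Z\|\ge nt)\le2\exp(-nt^2/L_0)\qquad(0<t\le1).
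\end{equation}

\emph{Return times.} Let $D=\{V\le2b/(1-\beta)\}$ and $C=D\cup\{z\}$. By \eqref{eq:geom} and \eqref{eq:drift}, $\eta_k=\sup_{x\in C}\|P^k(x,\cdot)-\pi\|_\TV$ decays geometrically. Put $A=\sum_{k\ge0}\eta_k$. Outside $D$ we have $PV\le\gamma V$ with $\gamma=(1+\beta)/2$, so by induction $\p_x(X_0,\ldots,X_k\notin D)\le\gamma^kV(x)$ for all $x$. If $\tau$ is the first time $k\ge1$ with $X_k\in C$, then for $x\in C$ and $k\ge1$,
\[
\p_x(\tau>2k)\le\p_x(X_k,\ldots,X_{2k}\notin D)\le\eta_k+\gamma^k\pi V .
\]
Consequently there is $K\ge1$, depending only on $P$ and $z$, with $\sup_{x\in C}\E_xe^{(\tau+2A)/K}\le2$.

\emph{The martingale.} Following \cite{DG}, we condition at the visits to $C$. Let $0=\tau_0<\tau_1<\cdots$ be their times, and let $\mathcal G_k$ be the $\sigma$-field of the past up to $\tau_k$. By the strong Markov property,
\[
Z_k:=\E_z(Z\mid\mathcal G_k)=\sum_{i<\tau_k\wedge n}\xi(X_i)+\sum_{0\le j<n-\tau_k}P^j\xi(X_{\tau_k}).
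\]
The last sum has norm at most $A$, because $\pi\xi=0$ and $X_{\tau_k}\in C$. Thus $\|Z_0\|\le A$, and $d_k=Z_k-Z_{k-1}$ satisfies $\|d_k\|\le\tau_k-\tau_{k-1}+2A$. It follows that $\E_z(e^{\|d_k\|/K}\mid\mathcal G_{k-1})\le2$. Also $Z_n=Z$, since $\tau_n\ge n$.

For $0<\alpha\le1/K$ and $u\ge0$, comparing power series gives $e^{\alpha u}-1-\alpha u\le\alpha^2K^2(e^{u/K}-1)$. So \eqref{eq:Pinelis} holds with $w=\alpha^2K^2$. Taking $y=nt/2$ and $\alpha=t/(4K^2)$, we get
\[
\p_z(\|Z-Z_0\|\ge nt/2)\le2\exp\bigl(-nt^2/(16K^2)\bigr).
\]
Set $L_0=\max(16K^2,3A)$. If $nt\ge2A$, the last estimate implies \eqref{eq:goal}. If $nt<2A$, the right-hand side of \eqref{eq:goal} is at least $2e^{-2/3}>1$. The theorem follows with $L=4L_0$. \qed

\section{Discussion of the assumptions}

In the proof of Theorem~\ref{thm:LLN}, Harris ergodicity served only to show that a bounded solution of $Pu=u$ is constant. This is true for all Harris recurrent chains \cite[Theorem 17.1.5]{MT}, so the proof also covers periodic positive Harris chains.

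Ergodicity of the stationary chain alone is not enough, as the following example in the spirit of \cite[Example 4.1]{ABDGHW} shows. Let $X_{n+1}=X_n+\omega$ on $\R/\mathbb Z$, with $\omega$ irrational and $\pi$ the Lebesgue measure. Let $h(x,y)$ be $1$ if $x$ and $y$ lie on the same orbit and $0$ otherwise. Then $\bfH=0$, while $\tbfH_n$ has the eigenvalue $1$ for every $n$. The averages of $h(x,\cdot)$ converge to its integral from almost every starting point, but not from $x$, which is the starting point needed for \eqref{eq:Ym}.

Finally, the pointwise majorant supplies the integrable bound $cG(X_0)$ in the definition of $Y_m$. The example in \cite[Section 7]{AB} shows that it cannot be replaced by the condition $\pi^{\otimes2}h^2<\infty$, even for uniformly ergodic chains.

\end{document}
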